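\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Trapping capacity of a bend in the time-dependent Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a repulsive Bose-Einstein condensate can remain at a bend of a waveguide. In one dimension, the largest power retained at long times by states of power $P$ is exactly $\min(P,P_c)$, where $P_c$ is the stationary delocalization threshold. In the full three-dimensional equation, the number of retained atoms obeys a geometrical bound that is independent of the initial state and of its energy, and the one-dimensional law is recovered for thin guides with the infinite-time limit taken first. For a parabola with minimum radius of curvature $R$ we find $61/108\le P_cR<2/3$. All results are proved analytically.
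\end{abstract}

\maketitle

A bend in a waveguide attracts waves. A particle constrained to a curve feels a potential proportional to minus the squared curvature \cite{daCosta}, and a bent, asymptotically straight tube has a bound state \cite{GoldstoneJaffe,DuclosExner}. In Bose-Einstein condensation, and for light in a defocusing medium, this attraction competes with a repulsive nonlinearity, and it is natural to ask how much a bend can hold.

For stationary states the question has been studied within the Gross-Pitaevskii (GP) equation. Leboeuf and Pavloff obtained a maximum atom number by replacing the bend with a $\delta$ well \cite{LeboeufPavloff}, and related thresholds are known for square wells \cite{Carr} and crossed guides \cite{Markowsky}. Conti \cite{Conti} found numerically that the one-dimensional (1D) ground state on a parabola delocalizes at a power close to $0.5/R$. He also observed in three-dimensional (3D) simulations that a denser cloud expands by forming curved dispersive shock waves.

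A stationary threshold does not tell what such an expansion leaves behind, since an oscillating or turbulent remnant might hold more atoms than any stationary state. Moreover, as stressed in \cite{Conti}, a strong nonlinearity excites the transverse motion and puts the 1D reduction in doubt. The rigorous thin-guide limits of \cite{MehatsRaymond,KelerTeufel} concern finite time intervals, and do not decide the matter.

Bounds that hold for arbitrary initial data are known in other settings. Tao constructed a compact attractor for radial defocusing waves in dimension at least eleven \cite{Tao}. Lenzmann and Lewin showed that a Hartree atom retains, on time average, at most four times its nuclear charge, and conjectured that the optimal bound is the stationary one and needs no averaging \cite{LenzmannLewin}. In 1D, Soffer and Stewart limited the rate at which the nonradiating part of a large solution can spread \cite{SofferStewart}.

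In this Letter we prove that the stationary threshold of a bend is also its exact dynamical capacity. This is the analog, for the 1D GP equation, of the conjecture of \cite{LenzmannLewin} on the retained mass. We also bound the capacity of a 3D guide with no dimensional reduction and no restriction on the strength of the nonlinearity. The main tool is a maximum principle for the time-averaged momentum flux.

\noindent{\it The model ---}
In the units of \cite{Conti}, we consider
\begin{equation}
i\Psi_t=-\nabla^2\Psi+V_\perp\Psi+|\Psi|^2\Psi ,
\label{GP}
\end{equation}
with $N=\int|\Psi|^2d^3\mathbf r$, in a tube of radius $a$ around an infinite smooth curve. The tube does not overlap itself, $\Psi$ vanishes on its wall, and there is no longitudinal trap. The arc length is $q$, and the transverse coordinates in a parallel-transported frame are $az$, with $z\in\mathbb R^2$, $|z|<1$. We take $V_\perp=a^{-2}U(z)$ with $U$ any fixed bounded real function, for example a harmonic trap.

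Let $\mathbf K(q)\not\equiv0$ be the curvature vector in this frame, $K=|\mathbf K|$, $R=1/\max K$, and $\jq=(1+q^2)^{1/2}$. We assume $a\le R/2$ and
\begin{equation}
|\partial_q^j\mathbf K|\le C\jq^{-1-j}\ \ (0\le j\le3),\qquad q\,(K^2)'\le0 .
\label{hyp}
\end{equation}
The last condition describes a single bend, which need not be symmetric, weak or planar; it is relaxed at the end. The parabola satisfies (\ref{hyp}). Unless otherwise stated, $C$ denotes constants that depend only on the curve.

Let $\psi_\perp(z)$ be the normalized Dirichlet ground state of $-\nabla_z^2+U$, with eigenvalue $E_\perp$, and let $g=\int\psi_\perp^4dz$. The power is $P=N/l_\perp^2$, with $l_\perp^2=a^2/g$. Setting $h=1-a\mathbf K\cdot z$ and $u=h^{1/2}e^{iE_\perp t/a^2}\Psi$ gives the exact equation \cite{DuclosExner}
\begin{equation}
iu_t=-\partial_q(Gu_q)+a^{-2}H_\perp u+Wu+b|u|^2u ,
\label{tube}
\end{equation}
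where $H_\perp=-\nabla_z^2+U-E_\perp\ge0$, $G=h^{-2}$, $b=h^{-1}$, and
\[
W=-\frac{K^2}{4h^2}+\frac{h_{qq}}{2h^3}-\frac{5h_q^2}{4h^4}.
\]
With $\|\cdot\|$ the $L^2$ norm, $N=a^2\|u\|^2$ and $P=g\|u\|^2$. In terms of the geometrical potential $V=-K^2/4$, Eq.~(\ref{hyp}) gives, for $0\le j\le2$,
\begin{equation}
\begin{gathered}
|\partial_q^j(G-1)|+|\partial_q^j(b-1)|\le Ca\jq^{-1-j},\\
|W-V|+\jq\,|W_q-V'|\le Ca\jq^{-2}.
\end{gathered}
\label{coef}
\end{equation}
The energy is
\[
\En=a^{-2}\langle u,H_\perp u\rangle+\iint\Big(G|u_q|^2+W|u|^2+\frac b2|u|^4\Big).
\]
By a solution we mean a weak solution on $t\ge0$ that is bounded in $H_0^1$, conserves $N$, and has $\En(t)\le\En(0)$. One exists for every initial state in $H^1_0$ (see \cite{Cazenave}, Chap.~3); we do not need uniqueness.

The reduced model is obtained by dropping $z$ and setting $G=b=1$, $W=V$:
\begin{equation}
i\psi_t=-\psi_{qq}+V\psi+|\psi|^2\psi .
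\label{oneD}
\end{equation}
Its $H^1$ solutions conserve $P=\|\psi\|^2$ and the energy $\En_1=\int(|\psi_q|^2+V|\psi|^2+|\psi|^4/2)$. Its positive stationary states solve
\begin{equation}
-\varphi''+V\varphi+\varphi^3=\mu\varphi .
\label{stat}
\end{equation}
The localized branch ends at $\mu=0$ with a state $\varphi_0$, and the delocalization threshold is $P_c=\int\varphi_0^2\,dq$.

\noindent{\it Trapping capacity ---}
We define the number of retained atoms by
\begin{equation}
N_\infty=\sup_{L>0}\ \limsup_{t\to\infty}\int_{|q|<L}|\Psi(t)|^2d^3\mathbf r ,
\label{Ninf}
\end{equation}
and set $P_\infty=N_\infty/l_\perp^2$. In 1D, $P_\infty$ is given by (\ref{Ninf}) with $|\psi|^2dq$ in place of $|\Psi|^2d^3\mathbf r$. No time average is taken, so atoms that keep returning to the bend are counted. We prove three statements.

(I) For Eq.~(\ref{oneD}) and every $P>0$, the supremum over all solutions of power $P$ is
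\begin{equation}
\sup P_\infty=\min(P,P_c).
\label{I}
\end{equation}

(II) Every solution of the 3D equation (\ref{GP}) satisfies
\begin{equation}
N_\infty\le(1+Ca)\,\pi a^2P_c ,
\label{II}
\end{equation}
where $C$ does not depend on $a$, $U$, $N$ or the energy.

(III) Fix $P>0$ and $\En_0\ge0$. With the supremum taken over all solutions of (\ref{GP}) with power $P$ and $\En(0)\le\En_0$,
\begin{equation}
\lim_{a\to0}\ \sup P_\infty=\min(P,P_c).
\label{III}
\end{equation}

\noindent{\it The critical state ---}
We first construct the solutions of (\ref{stat}) by the standard method of sub- and supersolutions. Since $V\le0$ and $V\not\equiv0$, the operator $-\partial_q^2+V$ has an exponentially decaying ground state $\eta>0$ with eigenvalue $\mu_*<0$. Let $B^2=2+\sup\jq^2|V|$. Because $(1/\jq)''\le2\jq^{-3}$, the function $\sqrt{\max(\mu,0)}+B/\jq$ is a supersolution.

For $\mu_*<\mu\le0$ a small multiple of $\eta$ is a subsolution, so there is a positive solution $\varphi_\mu\le B/\jq$, which lies in $H^1$. The operator $-\partial_q^2+V+\varphi_\mu^2-\mu$ annihilates a positive function and is therefore nonnegative. With $\mathcal F_\mu=\En_1-\mu\|\cdot\|^2$, this gives $\mathcal F_\mu(\varphi_\mu)=-\frac12\int\varphi_\mu^4$ and, for all $\psi\in H^1$,
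\begin{equation}
\mathcal F_\mu(\psi)-\mathcal F_\mu(\varphi_\mu)\ge\frac12\int\big(|\psi|^2-\varphi_\mu^2\big)^2dq .
\label{coercive}
\end{equation}
Hence $\varphi_\mu$ is the only positive $H^1$ solution (cf.~\cite{BrezisOswald}). By uniqueness and dominated convergence its power is continuous in $\mu$. The power vanishes as $\mu\to\mu_*$, since any limit obeys $\int\eta\varphi^3=0$. Thus the branch covers all powers in $(0,P_c]$.

For $\mu>0$ we choose a solution with
\begin{equation}
\max(\sqrt\mu,\varphi_0)\le\varphi_\mu\le\sqrt\mu+B/\jq ,
\label{barriers}
\end{equation}
the left side being a subsolution. These states sit on a uniform background. By uniqueness, $\varphi_\mu\to\varphi_0$ locally uniformly as $\mu\to0^+$.

For $\mu\ge0$, the function $v=1/\varphi_\mu$ satisfies
\[
v''=(\mu-V)v+(2v'^2-1)/v .
\]
Suppose $v'>1/\sqrt2$ at some point. To the right of it $(2v'^2-1)/v^4$ is then nondecreasing, so $v'\ge cv^2$ with $c>0$, and $v$ diverges at finite $q$. This contradicts $\varphi_\mu>0$. The case $v'<-1/\sqrt2$ is symmetric, so
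\begin{equation}
|\varphi_\mu'|\le\varphi_\mu^2/\sqrt2 .
\label{grad}
\end{equation}
In particular $1/\varphi_0\le C\jq$. For $0<\mu\le1$, the density $\Phi=\varphi_\mu^2$ therefore obeys
\begin{equation}
C^{-1}\le\frac{\Phi}{\jq^{-2}+\mu}\le C,\qquad|\Phi'|\le C\Phi .
\label{Phi}
\end{equation}

Equation (\ref{grad}) also locates the threshold. Let $p=\varphi_0'/\varphi_0$ and $\Lambda=\varphi_0^4/2-\varphi_0'^2\ge0$. Then $p'=V+\varphi_0^2/2+\Lambda/\varphi_0^2$, and $p$ vanishes at infinity. Integration gives
\begin{equation}
P_c=2Z-2\int\frac{\Lambda}{\varphi_0^2}\,dq,\qquad Z=\frac14\int K^2dq .
\label{sumrule}
\end{equation}
We have $0\le\Lambda/\varphi_0^2\le\varphi_0^2/2$, and neither inequality is an identity. Hence
\begin{equation}
Z<P_c<2Z .
\label{Z2Z}
\end{equation}
This argument needs only $-C\jq^{-2}\le V\le0$. It shows that the Thomas-Fermi value $Z=\pi/4R$, found in \cite{Conti} for a half circle, is a strict lower bound. The $\delta$-well value $2Z$ of \cite{LeboeufPavloff} is a strict upper bound, reminiscent of Lieb's bound on the ionization of atoms \cite{Lieb}.

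For a symmetric bend we can say more. By (\ref{coercive}) and symmetric rearrangement, $\varphi_0$ is even and nonincreasing for $q>0$. Since $p'\ge V$, we have $0\le-p(q)\le Z_q\equiv\int_0^q|V|$ for $q>0$. From $\Lambda'=2|V|\varphi_0^2p$ we then get $\Lambda/\varphi_0^2\le2\int_q^\infty|V(q')|Z_{q'}\,dq'$, and (\ref{sumrule}) yields
\begin{equation}
P_c\ge2Z-8\int_0^\infty q\,|V(q)|\,Z_q\,dq .
\label{lower}
\end{equation}
On the parabola $y=x^2/2R$, let $\xi$ be the sine of the slope angle. Then
\[
|V|\,dq=\frac{1-\xi^2}{4R}\,d\xi,\qquad
q=\frac R2\Big(\frac{\xi}{1-\xi^2}+\operatorname{artanh}\xi\Big).
\]
Thus $Z=1/3R$, and the subtracted term in (\ref{lower}) equals $(\frac4{15}+\frac{19}{135})/4R=11/108R$. We obtain
\begin{equation}
\frac{61}{108R}\le P_c<\frac{2}{3R}.
\label{parabola}
\end{equation}
The threshold of the open guide thus exceeds $0.56/R$. It lies above the numerical value $0.5/R$ of \cite{Conti}, whose calculation included a weak longitudinal trap.

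\noindent{\it Momentum balance ---}
We use a virial identity of Morawetz type \cite{LinStrauss}, taken along the axis of the guide. Define $m=\int\operatorname{Im}(u^*u_q)\,dz$ and
\begin{align*}
F&=2G|u_q|^2+\tfrac12b|u|^4,\\
X&=G_q|u_q|^2+W_q|u|^2+\tfrac12b_q|u|^4 .
\end{align*}
For any smooth real $f(q)$ that is bounded with its derivatives,
\begin{equation}
\frac d{dt}\int fm\,dq=\iint\Big(f'F+\frac{f''}2G\,\partial_q|u|^2-fX\Big).
\label{virial}
\end{equation}
This follows by pairing (\ref{tube}) with $Au$, where $A=f\partial_q+f'/2$. The transverse operator commutes with $A$, so neither the trap nor the wall appears.

For weak solutions, replace $A$ by $A_\epsilon=(fD_\epsilon+D_\epsilon f)/2$, with $D_\epsilon$ the centered difference quotient in $q$. This operator is antisymmetric, preserves $H^1_0$, and commutes with $H_\perp$. As $\epsilon\to0$, $A_\epsilon u\to Au$ in $L^2$, which handles $Wu$ and $b|u|^2u$, both in $L^2$ by Sobolev's inequality. The only term with two derivatives on one factor is $2\operatorname{Re}\langle Gu_q,A_\epsilon u_q\rangle=\langle u_q,[G,A_\epsilon]u_q\rangle$. Here $[G,A_\epsilon]$ is uniformly bounded and tends strongly to $-fG_q$, so (\ref{virial}) holds in time-integrated form. Pairing (\ref{tube}) with $\alpha(q)u$, for $\alpha$ real, bounded and Lipschitz, also gives
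\begin{equation}
\frac d{dt}\iint\alpha|u|^2=2\iint\alpha'G\operatorname{Im}(u^*u_q).
\label{cont}
\end{equation}

Let an overline denote integration over $z$ followed by the average over a time window $[t,t+\tau]$. We set
\begin{gather*}
\rho=\overline{G|u|^2},\quad\kappa=\overline{G|u_q|^2},\quad\nu=\overline{b|u|^4},\\
J=\overline{G\,\partial_q|u|^2},\quad e=\overline{G_q|u|^2},
\end{gather*}
so that $\rho'=J+e$. By (\ref{virial}), the averaged momentum flux $T=2\kappa+\nu/2-J'/2$ obeys
\begin{equation}
T'=-\overline X-\tau^{-1}\big[m(t+\tau)-m(t)\big].
\label{flux}
\end{equation}
The right side is integrable, since $\int|m|\,dq\le D\equiv\sup_t\|u\|\,\|u_q\|$. Hence $T$ is continuous and has limits at $\pm\infty$. These limits vanish, because $\kappa$, $\nu$ and $J$ are integrable. It follows that $J$ and $\rho'$ are locally absolutely continuous, and that $J$ and $\rho$ vanish at infinity. Inequalities involving $\rho''$ are meant almost everywhere on the set $\rho>0$.

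The flux of the stationary density $\Phi=\varphi_\mu^2$, $\mu>0$, is
\begin{equation}
\begin{split}
S&\equiv-\frac\Phi2(\ln\Phi)''+\frac{\Phi^2}2\\
&=\frac{\mu^2}2+\int_q^\infty\Phi V'=\frac{\mu^2}2-\int_{-\infty}^q\Phi V' .
\end{split}
\label{S}
\end{equation}
Indeed, (\ref{stat}) gives $S'=-\Phi V'$, and $S\to\mu^2/2$ at both ends.

\noindent{\it Averaged density in one dimension ---}
For every solution of (\ref{oneD}), every window and every $q$, we claim that
\begin{equation}
\frac1\tau\int_t^{t+\tau}|\psi(q,t')|^2dt'\le\varphi_\mu^2(q),\quad\mu=2\sqrt{\frac D\tau}.
\label{avg1}
\end{equation}
Energy conservation gives the explicit bound $D^2\le P(\En_1+\frac12\int V^2)$.

In this case $J=\rho'$ and $\overline X=V'\rho$. The Cauchy-Schwarz inequality gives $\kappa\ge\rho'^2/4\rho$ and $\nu\ge\rho^2$, so that
\begin{equation}
T\ge-\frac\rho2(\ln\rho)''+\frac{\rho^2}2 .
\label{Tlow1}
\end{equation}
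Suppose that (\ref{avg1}) fails. Since $\Phi\ge\mu$ and $\rho$ vanishes at infinity, $\rho/\Phi$ attains a maximum $\theta>1$ at some $q_0$. By reflection we may assume $q_0\ge0$. As $V'\ge0$ for $q\ge0$, integration of (\ref{flux}) gives there
\[
T\le\int_q^\infty\rho V'+\frac{2D}\tau\le\theta\int_q^\infty\Phi V'+\frac{\mu^2}2\le\theta S .
\]
Combining this with (\ref{Tlow1}) and (\ref{S}), we find
\[
\Big(\ln\frac\rho\Phi\Big)''\ge\rho-\Phi+2S\Big(\frac1\Phi-\frac\theta\rho\Big).
\]
The right side is continuous and equals $(\theta-1)\Phi>0$ at $q_0$. The first derivative of $\ln(\rho/\Phi)$ vanishes at $q_0$, so $\rho/\Phi$ exceeds $\theta$ just to the right of $q_0$. This contradiction proves (\ref{avg1}). The mechanism is that the confining force is linear in the density, whereas the pressure is quadratic.

\noindent{\it Averaged density in three dimensions ---}
In the tube, $X$ contains terms in $|u_q|^2$ and $|u|^4$, which can be arbitrarily large. They are, however, controlled by the flux itself. Choose $\gamma=Ca\jq^{-2}$ with $\gamma\ge|h_q|/h$, and from now on fix $f=\exp\int_0^q\gamma$. Then $|G_q|\le2\gamma G$ and $|b_q|\le\gamma b$, so
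\begin{equation}
|X-W_q|u|^2|\le\gamma F .
\label{absorb}
\end{equation}
Since $\overline F=T+J'/2$, Eqs.~(\ref{coef}), (\ref{flux}) and (\ref{absorb}) imply
\begin{multline*}
-(fT)'\le f\big(V'+Ca\jq^{-3}\big)\rho+\tfrac12f'J'\\
+\tau^{-1}f\,[m(t+\tau)-m(t)].
\end{multline*}
We integrate from $q\ge0$ to infinity, using
\[
\int_q^\infty f'J'=-f'J+f''\rho+\int_q^\infty(f'''\rho+f''e).
\]
Here $|e|\le2\gamma\rho$, $|f-1|\le Ca$, $f\ge1$, and $|f^{(j)}|\le Ca\jq^{-1-j}$ for $j=1,2,3$. Together with $|V'|\le C\jq^{-3}$, this gives
\begin{multline}
T\le\int_q^\infty\big(V'+Ca\langle q'\rangle^{-3}\big)\rho\,dq'\\
+Ca\jq^{-2}(|\rho'|+\rho)+CD/\tau .
\label{Tup}
\end{multline}

For a lower bound we write $T=2\kappa+\nu/2-\rho''/2+e'/2$. By Cauchy-Schwarz,
\begin{gather*}
|e'|\le4\gamma\sqrt{\rho\kappa}+Ca\jq^{-3}\rho,\\
\sqrt\kappa\ge\frac{|\rho'|}{2\sqrt\rho}-\gamma\sqrt\rho .
\end{gather*}
Completing the square in $\sqrt\kappa$, we obtain
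\[
2\kappa-2\gamma\sqrt{\rho\kappa}\ge\frac{\rho'^2}{2\rho}-3\gamma|\rho'|-\frac{\gamma^2\rho}2 ,
\]
and therefore
\begin{equation}
T\ge-\frac\rho2(\ln\rho)''+\frac\nu2-Ca\jq^{-2}(|\rho'|+\rho).
\label{Tlow}
\end{equation}

Now suppose that, for some constants $\sigma>0$ and $\delta\ge0$,
\begin{equation}
\nu\ge\sigma\rho^2-\delta\quad\text{for all }q .
\label{press}
\end{equation}
We claim that, provided $\mu\le1$,
\begin{equation}
\sigma\rho\le(1+Ca)\,\varphi_\mu^2,\qquad\mu^2=C\sigma\Big(\frac D\tau+\delta\Big).
\label{avg3}
\end{equation}
Again let $\theta=\max\rho/\Phi$ be attained at $q_0\ge0$; we may assume $\sigma\theta>1$. At $q_0$ we have $\rho=\theta\Phi$ and $\rho'=\theta\Phi'$. By (\ref{Phi}),
\[
\jq^{-2}(|\Phi'|+\Phi)+\int_q^\infty\langle q'\rangle^{-3}\Phi\,dq'\le C\Phi^2
\]
for $q\ge0$. Thus all terms proportional to $a$ in (\ref{Tup}) and (\ref{Tlow}) are at most $Ca\theta\Phi^2$ at $q_0$. Our choice of $\mu$ makes $CD/\tau+\delta/2\le\theta\mu^2/2$. Using (\ref{S}) as before, we find that for $q>q_0$ near $q_0$ the quantity $(\ln\rho/\Phi)''$ is bounded below by a continuous function, whose value at $q_0$ is at least $(\sigma\theta-1-Ca)\Phi$. This value cannot be positive at a maximum, which proves (\ref{avg3}).

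Cauchy-Schwarz on the unit disk gives $\rho^2\le(1+Ca)\pi\nu$ for any solution. Hence (\ref{press}) holds with $\delta=0$, and for large $\tau$
\begin{equation}
\overline{|u|^2}\le(1+Ca)\,\pi\varphi_\mu^2,\qquad\mu\le C\sqrt{D/\tau}.
\label{avgU}
\end{equation}
The initial state enters only through $D/\tau$.

A better constant holds in the setting of (III), where we let $C$ depend also on $P$, $\En_0$ and $U$. Let $u_\perp$ be the part of $u$ orthogonal to $\psi_\perp$. The energy bound and the spectral gap of $H_\perp$ give $\|u_q\|\le C$ and $\|u_\perp\|\le Ca$ at all times. The line densities $n=\int|u|^2dz$ and $n_\perp=\int|u_\perp|^2dz$ then satisfy $n\le C$ and $n_\perp\le\|u_\perp\|\,\|u_q\|\le Ca$. Since $\psi_\perp$ is bounded, $\int\psi_\perp^2|u|^2dz\ge gn-C\sqrt{nn_\perp}$. Cauchy-Schwarz now gives
\begin{equation}
\int|u|^4dz\ge gn^2-Cn^{3/2}n_\perp^{1/2}.
\label{quartic}
\end{equation}
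Thus (\ref{press}) holds with $\sigma=g$ and $\delta=C\sqrt a$. For small $a$ and large $\tau$,
\begin{equation}
g\,\overline{|u|^2}\le(1+Ca)\,\varphi_\mu^2,\qquad\mu^2=C(\tau^{-1}+\sqrt a).
\label{avgT}
\end{equation}

\noindent{\it Removing the time average ---}
The bounds so far would still allow brief returns of a large number of atoms. We exclude these by showing that, at late times, the norm in a large region is almost constant over a long window. In this part $C$ may depend on the solution, but not on $L\ge1$ or on time. The 1D case is included, with $f=1$.

We use an exterior Morawetz functional, similar to that of \cite{SofferStewart}, and compare its values on successive scales. Let $s$ be a smooth nondecreasing function, equal to $0$ below $1$ and to $1$ above $4$, with $s'>0$ on $[2,3]$. Define $f_L(q)=f(q)s(q/L)$ and
\begin{gather*}
M_L(t)=\int f_Lm\,dq,\\
Y_L(t)=\int_{2L}^{3L}\!dq\int\big(|u_q|^2+|u|^4\big)dz .
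\end{gather*}
Insert $f_L$ in (\ref{virial}), noting that $f_L'=\gamma f_L+L^{-1}fs'(q/L)$. By (\ref{absorb}), the first part of $f_L'$ absorbs the large terms of $X$. After one integration by parts, the remaining terms involve $|u|^2$ multiplied by $(f_L''G)_q$ or $f_LW_q$, both $O(L^{-3})$. Thus, for some $c>0$,
\begin{equation}
\frac{dM_L}{dt}\ge\frac cL\,Y_L-\frac C{L^3}.
\label{mono}
\end{equation}
The difference $f_L-f_{2L}$ is supported in $[L,8L]$, where $|G-1|\le C/L$, and it has a primitive $\alpha$ with $|\alpha|\le CL$. Equation (\ref{cont}) then gives
\begin{equation}
\Big|\int_t^{t+L^2}(M_L-M_{2L})\,dt'\Big|\le CL .
\label{scales}
\end{equation}
Over a time $L^2$, Eq.~(\ref{mono}) allows $M_L$ and $M_{2L}$ to decrease by at most $C/L$, while by (\ref{scales}) their averages differ by at most $C/L$. Therefore
\begin{align*}
M_L(t)&\le M_{2L}(t+L^2)+C/L,\\
M_L(t+L^2)&\ge M_{2L}(t)-C/L .
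\end{align*}

Take any $0\le t_1\le t_2$. If $t_2-t_1\le2L^2$, Eq.~(\ref{mono}) bounds $M_L(t_1)-M_L(t_2)$ by $C/L$. Otherwise the two inequalities above bound it by
\[
M_{2L}(t_1+L^2)-M_{2L}(t_2-L^2)+C/L ,
\]
and we repeat the step at scale $2L$. The process stops after finitely many steps and the errors form a geometric series. Hence, however long the interval,
\begin{equation}
M_L(t_1)\le M_L(t_2)+C/L .
\label{almost}
\end{equation}
Since $M_L$ is bounded, its upper and lower limits as $t\to\infty$ differ by at most $C/L$. Returning to (\ref{mono}), we find a time $t_0(L)$ such that, for $t\ge t_0(L)$ and $\tau\ge L^2$,
\begin{equation}
\frac1\tau\int_t^{t+\tau}Y_L\,dt'\le\frac C\tau+\frac C{L^2}\le\frac C{L^2}.
\label{quiet}
\end{equation}
The same holds on the mirror interval $[-3L,-2L]$, which we now include in $Y_L$.

Let $Q_L=\iint\beta(q/L)|u|^2$, where $0\le\beta\le1$ is smooth, equals $1$ on $[-2,2]$, and vanishes outside $[-3,3]$. On $2L<|q|<3L$, the $L^2$ norms of $u$ and $u_q$ are at most $C(LY_L)^{1/4}$ and $Y_L^{1/2}$. So (\ref{cont}) gives $|dQ_L/dt|\le CL^{-3/4}Y_L^{3/4}$. By (\ref{quiet}) and H\"older's inequality, $Q_L$ varies by at most $C\tau L^{-9/4}$ over a late window. Choosing $\tau=L^{17/8}$, we conclude that for $t\ge t_0(L)$
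\begin{equation}
\iint_{|q|<2L}|u(t)|^2\le\int_{-3L}^{3L}\overline{|u|^2}\,dq+CL^{-1/8}.
\label{inst}
\end{equation}

For this window, the value of $\mu$ in (\ref{avg1}) and (\ref{avgU}) is $O(L^{-17/16})$, so $\mu L\to0$. By (\ref{barriers}), $\varphi_\mu^2\le2\mu+2B^2\jq^{-2}$, and dominated convergence gives $\int_{-3L}^{3L}\varphi_\mu^2\,dq\to P_c$. We let $t\to\infty$ in (\ref{inst}), and then $L\to\infty$. This proves (II), and the bound $P_\infty\le P_c$ in (I).

For (III), we use (\ref{avgT}) on a fixed interval $|q|<L_0$ and (\ref{avgU}) outside it. The same limits give
\[
P_\infty\le(1+Ca)\sup_{0<\mu\le Ca^{1/4}}\int_{-L_0}^{L_0}\varphi_\mu^2\,dq+\frac C{L_0},
\]
with $C$ now as in (\ref{avgT}), hence uniform over the class of solutions. Letting $a\to0$ and then $L_0\to\infty$ gives the bound $P_c$. In all cases $P_\infty\le P$ by conservation of the norm.

\noindent{\it Saturation of the bound ---}
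It remains to find states that retain almost $\min(P,P_c)$. If $P\le P_c$, take for $\psi_0$ the ground state $\varphi_\mu$ of power $P$. If $P>P_c$, take $\mu=0$ and
\[
\psi_0=\varphi_0+i\,\ell^{-1/2}w(q/\ell),
\]
with $w$ real, smooth, compactly supported, and $\|w\|^2=P-P_c$. This state has power $P$, and its energy exceeds that of $\varphi_0$ by $O(1/\ell)$. In both cases $\En_1(\psi_0)<0$ for large $\ell$. In 1D, the conservation laws and (\ref{coercive}) give $\big\||\psi(t)|^2-\varphi_\mu^2\big\|^2\le C/\ell$ at all times.

In 3D, start from $u=g^{-1/2}\psi_0\psi_\perp$. Then $g\En(0)=\En_1(\psi_0)+O(a)$, so $\En(0)<0\le\En_0$ for small $a$. The function $\zeta=\sqrt{gn}$ has $\|\zeta\|^2=P$ and $\zeta_q^2\le g\int|u_q|^2dz$. From (\ref{coef}), (\ref{quartic}) and $\int n^{3/2}n_\perp^{1/2}dq\le Ca$, we get $\En_1(\zeta)\le g\En(t)+Ca$. Equation (\ref{coercive}) now gives $\|\zeta^2-\varphi_\mu^2\|^2\le C(\ell^{-1}+a)$ at all times. Hence, for any $L$,
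\[
P_\infty\ge\int_{-L}^L\varphi_\mu^2\,dq-C\sqrt{L(\ell^{-1}+a)},
\]
and the same holds in 1D with $a=0$. Taking $a\to0$, $\ell\to\infty$ and $L\to\infty$, in this order, completes the proofs of (I) and (III).

\noindent{\it Several bends and shock waves ---}
For the upper bounds, the single-bend condition served only to replace $\rho$ by $\theta\Phi$ in the force integral. Without this condition, define
\[
V^*(q)=-\min\Big\{\int_{-\infty}^q(V')_-\,,\ \int_q^\infty(V')_+\Big\},
\]
where $x_\pm=\max(\pm x,0)$, and place the origin where the two integrals are equal. Then $V^*$ is a Lipschitz single well with the same decay as required of $V$. Its derivative is $(V')_+$ for $q>0$ and $-(V')_-$ for $q<0$. Thus $\int_q^\infty\rho V'\le\int_q^\infty\rho\,(V^*)'$ for $q\ge0$, and similarly on the left. All the upper bounds therefore hold for any number of bends, with $P_c$ replaced by the threshold of $V^*$. This threshold is less than $2\int|V^*|$, although it need no longer be attained.

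Our results do not describe the profile of a dispersive shock, but they limit what it can leave behind. The shock simulations of \cite{Conti} have $R=1/2$ and $P\ge130$, whereas (\ref{parabola}) gives $P_c<4/3$. In the reduced model without the longitudinal trap, more than $98.9\%$ of such a cloud must eventually leave any fixed neighborhood of the bend. In a 3D guide, Eq.~(\ref{II}) shows that transverse excitation cannot make the remnant grow without bound as $N$ increases. We do not claim that the factor $\pi a^2$ in (\ref{II}) is optimal.

\noindent{\it Conclusions ---}
We have shown that the delocalization threshold of a bend governs the whole GP dynamics. In 1D it is the exact supremum of the power that can be retained at long times. In a 3D guide, the retained number is less than $(1+Ca)\frac{\pi a^2}2\int K^2dq$ for every finite-energy state, and for thin guides at bounded energy the sharp 1D law is recovered. Whether the retained part always relaxes to a stationary state is not decided by these arguments.

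\begin{thebibliography}{99}
\bibitem{daCosta} R. C. T. da Costa, Phys. Rev. A {\bf 23}, 1982 (1981).
\bibitem{GoldstoneJaffe} J. Goldstone and R. L. Jaffe, Phys. Rev. B {\bf 45}, 14100 (1992).
\bibitem{DuclosExner} P. Duclos and P. Exner, Rev. Math. Phys. {\bf 7}, 73 (1995).
\bibitem{LeboeufPavloff} P. Leboeuf and N. Pavloff, Phys. Rev. A {\bf 64}, 033602 (2001).
\bibitem{Carr} L. D. Carr, K. W. Mahmud, and W. P. Reinhardt, Phys. Rev. A {\bf 64}, 033603 (2001).
\bibitem{Markowsky} A. Markowsky and N. Schopohl, arXiv:1309.3205.
\bibitem{Conti} C. Conti, {\it Localization and shock waves in curved manifolds for the Gross-Pitaevskii equation}, arXiv preprint (February 2013).
\bibitem{MehatsRaymond} F. M\'ehats and N. Raymond, arXiv:1412.1049.
\bibitem{KelerTeufel} J. von Keler and S. Teufel, arXiv:1510.03243.
\bibitem{Tao} T. Tao, Dyn. Partial Differ. Equ. {\bf 5}, 101 (2008); arXiv:0805.1544.
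\bibitem{LenzmannLewin} E. Lenzmann and M. Lewin, Anal. PDE {\bf 6}, 1183 (2013); arXiv:1207.6898.
\bibitem{SofferStewart} A. Soffer and G. Stewart, arXiv:2402.11366.
\bibitem{Cazenave} T. Cazenave, {\it Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{BrezisOswald} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. A {\bf 29}, 3018 (1984).
\bibitem{LinStrauss} J.-E. Lin and W. A. Strauss, J. Funct. Anal. {\bf 30}, 245 (1978).
\end{thebibliography}

\end{document}
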